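\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\K}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Gaudin Hamiltonians and cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Aguirre, Felder and Veselov, the abelian subalgebras
of maximal dimension in the degree one part of the Kohno--Drinfeld
Lie algebra $\ft_n$ form a variety isomorphic to $\bar M_{0,n+1}$.
We give a short proof. For each index $k$, such a subalgebra contains
a unique line of elements $\sum_i u_it_{ik}$. The coefficients $u_i$
exhibit the subalgebra as a limit of Gaudin's examples, and their
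cross-ratios define the isomorphism. Neither equations nor charts for
$\bar M_{0,n+1}$ are needed.
\end{abstract}
\maketitle

\section{Introduction}
For $n\geq2$, the Kohno--Drinfeld Lie algebra $\ft_n$
\cite{Kohno,Drinfeld} is the complex Lie algebra with one generator
$t_{ij}=t_{ji}$ for each two-element subset of $\{1,\dots,n\}$ and
with the relations
\[
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0,
\]
in which different letters stand for different indices. Distinct
numbers $z_1,\dots,z_n$ determine $n$ commuting elements of $\ft_n$,
the Hamiltonians of Gaudin's spin chain \cite{Gaudin}:
\begin{equation}\label{e-gaudin}
\sum_{i\neq k}\frac{t_{ik}}{z_i-z_k},\qquad k=1,\dots,n.
\end{equation}
Their span is an example of a Gaudin subalgebra, that is, of an
abelian subalgebra of largest possible dimension in the span of the
generators.

Aguirre, Felder and Veselov \cite[Theorem 2.5]{AFV} identified the
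variety of all Gaudin subalgebras with the moduli space
$\bar M_{0,n+1}$ of stable rational curves with $n+1$ marked points.
We give a simpler proof of this result (Theorem \ref{t-main}). It
rests on the observation that the Hamiltonians \eqref{e-gaudin} have
analogues in every Gaudin subalgebra, where they span the kernels of
the maps forgetting one index (Lemma \ref{l-ham}). If none of their
coefficients vanishes, the reciprocals of the coefficients recover the
points $z_i$. If one vanishes, the subalgebra splits into two smaller
ones. It follows that Gaudin's examples are dense (Lemma
\ref{l-dense}). Finally, since $z\mapsto1/(z-z_k)$ is a M\"obius
transformation, all cross-ratios can be read off from the coefficients
of Hamiltonians (Lemma \ref{l-cross}).

The proof in \cite{AFV} bounds the rank of a
$\binom n3\times\binom n2$ matrix by means of Hamiltonian paths in
tournaments and extracts cubic equations from its minors. A long case
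analysis then shows that these equations define the same variety as
the equations of Gerritzen, Herrlich and van der Put \cite{GHP} for
$\bar M_{0,n+1}$. None of these steps is needed here. We use only that
$\bar M_{0,n+1}$ is nonsingular and is the closure of $M_{0,n+1}$
under the cross-ratio map. These classical facts, which \cite{AFV}
also takes as known, are stated in the Appendix. In \cite{AFV2} the
same authors identify the closure of Gaudin's family by a second
method, valid for all Coxeter arrangements, which uses the nested set
charts of De Concini and Procesi. That method does not show that the
closure contains all Gaudin subalgebras, and in type $B$ it does not
contain them.

Several ingredients of our proof are known. The commutativity
criterion (Lemma \ref{l-comm}) goes back to Vinberg \cite{Vinberg}.
Recovering a Gaudin subalgebra from one linear equation for each
triple of indices is an idea of \cite{AFV}. The induction giving the
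dimension bound reflects the fact that the braid arrangement is of
fibre type, an explanation given at the end of \cite{AFV2} with a
reference to Aguirre's thesis. Limits of Gaudin's examples were
studied in \cite{Vinberg}, and the limit in Lemma \ref{l-dense} is
the quadratic part of one computed by Chervov, Falqui and Rybnikov
\cite{CFR}. The operation $*$ occurring there is the operadic
composition used in \cite{SV,Rybnikov}, both of which rely on the
theorem of \cite{AFV}. The coefficients of \eqref{e-gaudin} are the
coordinates of Kapranov's map $\bar M_{0,n+1}\to\PP^{n-2}$
\cite{Kapranov}. Whatever we need from these works is proved below.

\section{Gaudin subalgebras and their Hamiltonians}
Put $I=\{1,\dots,n\}$. Let $\ft^1_n$ be the span of the generators,
and write its elements as $a=\sum_{i<j}a_{ij}t_{ij}$, with
$a_{ji}=a_{ij}$.

\begin{defn}[\cite{AFV}]
An abelian subspace of $\ft_n^1$ is called a {\em Gaudin subalgebra}
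if no abelian subspace of $\ft_n^1$ has larger dimension.
\end{defn}

\begin{exa}
For $z\in\K^n$ with distinct coordinates, let $G(z)$ be the image of
the linear map
\[
g_z\colon\K^n\to\ft_n^1,\qquad
g_z(w)=\sum_{i<j}\frac{w_i-w_j}{z_i-z_j}\,t_{ij}.
\]
It is spanned by the elements \eqref{e-gaudin}. The kernel of $g_z$
consists of the constant vectors, so $\dim G(z)=n-1$. We check below
that $G(z)$ is a Gaudin subalgebra.
\end{exa}

Commutativity is a closed condition, so the abelian $(n-1)$-planes in
$\ft^1_n$ form a closed subvariety $Z_n$ of the Grassmannian.
Varieties are reduced, but are not assumed to be irreducible. Recall
that if a map of vector bundles on a variety has constant rank, then
its kernel and image are subbundles.

\begin{thm}[Aguirre, Felder, Veselov]\label{t-main}
The Gaudin subalgebras of $\ft_n$ are exactly the points of $Z_n$.
There is an isomorphism of varieties $Z_n\to\bar M_{0,n+1}$ taking
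$G(z)$ to the class of $(z_1,\dots,z_n,\infty)$. In particular, $Z_n$
is nonsingular.
\end{thm}

The proof consists of four lemmas and a concluding step. For
$S\subset I$, let $\ft_S^1$ be the span and $c_S$ the sum of the
generators with both indices in $S$. Let $a\mapsto a_S$ be the
projection $\ft^1_n\to\ft^1_S$ that kills the other generators, and
let $V_S$ be the image of a subspace $V$. Our definitions and
statements apply equally with $S$ as the set of indices.

\begin{lem}\label{l-comm}
Two elements $a,b\in\ft_n^1$ commute if and only if $a_T,b_T,c_T$ are
linearly dependent for every three-element set $T\subset I$.
\end{lem}

\begin{proof}
In degree two the free Lie algebra on the $t_{ij}$ is
$\Lambda^2\ft_n^1$. This is the direct sum of the spaces
$\Lambda^2\ft_T^1$ and of the span of the $t_{ij}\wedge t_{kl}$ with
four distinct indices. The relations kill this span and the subspaces
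$\ft^1_T\wedge c_T$. So the degree two part of $\ft_n$ is
$\bigoplus_T\Lambda^2(\ft^1_T/\K c_T)$, and the components of $[a,b]$
are the classes of $a_T\wedge b_T$.
\end{proof}

Thus all projections $V_S$ of an abelian subspace $V$ are abelian.
Also $G(z)$ is abelian, since for $T=\{i,j,k\}$ both $G(z)_T$ and
$c_T$ lie in the plane
\[
(z_i-z_j)a_{ij}+(z_j-z_k)a_{jk}+(z_k-z_i)a_{ik}=0.
\]
The differences $a_{ik}-a_{ij}$ and $a_{jk}-a_{ij}$ are coordinates on
$\ft^1_T/\K c_T$. Hence, if $a$ commutes with
$\sum_{i\neq k}u_it_{ik}$, then
\begin{equation}\label{e-key}
u_i(a_{jk}-a_{ij})=u_j(a_{ik}-a_{ij})
\qquad\text{for all distinct $i,j\in I\sm\{k\}$.}
\end{equation}
This identity is used in each of the remaining steps.

\begin{lem}\label{l-ham}
Every Gaudin subalgebra $V\subset\ft^1_n$ has dimension $n-1$, and
$\dim V_S=|S|-1$ for all nonempty $S\subset I$. For each $k\in I$, it
contains a nonzero element
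\[
h_k(V)=\sum_{i\neq k}u_it_{ik},
\]
unique up to a scalar factor.
\end{lem}

\begin{proof}
Let $V$ be any abelian subspace. The kernel of $V\to V_{I\sm\{k\}}$
consists of the elements of $V$ of the form $\sum_{i\ne k}u_it_{ik}$.
For two of them, with coefficients $u_i$ and $u_i'$, equation
\eqref{e-key} reads $u_iu_j'=u_ju_i'$, so they are proportional. Thus
forgetting an index lowers the dimension of an abelian subspace by at
most one. After $n-1$ such steps we reach the zero space, so
$\dim V\leq n-1$. The bound is attained by $G(z)$, hence by every
Gaudin subalgebra. For such a subalgebra each step must lower the
dimension by exactly one, in whatever order the indices are forgotten.
This gives the other two claims.
\end{proof}

We call the elements $h_k(V)$ the {\em Hamiltonians} of $V$. Those of
$G(z)$ are given by \eqref{e-gaudin}.

\begin{lem}\label{l-dense}
The subalgebras $G(z)$ are dense in $Z_n$.
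\end{lem}

\begin{proof}
We use induction on $n$. Let $V\in Z_n$.

Suppose first that in each Hamiltonian of $V$ all $n-1$ coefficients
are nonzero, as is always the case for $n=2$. Fix $k$ and write
$h_k(V)=\sum u_it_{ik}$. The $u_i$ are distinct: if $u_i=u_j$ with
$i\neq j$, then \eqref{e-key} gives $a_{ik}=a_{jk}$ for all $a\in V$,
which fails for $a=h_i(V)$. Put $z_k=0$ and $z_i=1/u_i$ for $i\ne k$.
Then \eqref{e-key} becomes
\[
(z_i-z_j)a_{ij}=z_ia_{ik}-z_ja_{jk}.
\]
So each $a\in V$ equals $g_z(w)$ with $w_k=0$ and $w_i=z_ia_{ik}$.
Comparing dimensions, we get $V=G(z)$.

Suppose now that some $h_k(V)=\sum u_it_{ik}$ has a zero coefficient.
The sets
\[
A=\{k\}\cup\{i\neq k\,|\,u_i\neq0\},\qquad
B=\{k\}\cup\{j\neq k\,|\,u_j=0\}
\]
then have at least $2$ and at most $n-1$ elements. For the rest of the
proof, $i$ runs over $A\sm\{k\}$ and $j$ over $B\sm\{k\}$. By
\eqref{e-key}, every $a\in V$ satisfies $a_{ij}=a_{jk}$. In other
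words $a=a_A*a_B$, where $*$ is the injective linear map
\[
\ft^1_A\oplus\ft^1_B\to\ft^1_n,\qquad
a'*a''=a'+a''+\sum_{i,j}a''_{jk}\,t_{ij}.
\]
Hence $V\subset V_A*V_B$. Equality holds, because by Lemma \ref{l-ham}
the right-hand side has dimension $|A|+|B|-2=n-1$.

The map $(V',V'')\mapsto V'*V''$ is a morphism from a product of two
Grassmannians to a third. By the induction hypothesis for $A$ and $B$,
it is therefore enough to show that $G(z')*G(z'')$ lies in the closure
of the family $G(z)$ whenever $z'\in\K^A$ and $z''\in\K^B$ each have
distinct coordinates. After translations we have $z'_k=z''_k=0$. For
all but finitely many $\varepsilon$, the vector
$z(\varepsilon)=(\varepsilon z',z'')\in\K^n$, equal to
$\varepsilon z'$ on $A$ and to $z''$ on $B$, has distinct coordinates.
Then $G(z(\varepsilon))$ is the image of the linear map
\[
(w',w'')\mapsto g_{z(\varepsilon)}(\varepsilon w',w'')
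=g_{z'}(w')+g_{z''}(w'')
+\sum_{i,j}\frac{\varepsilon w'_i-w''_j}{\varepsilon z'_i-z''_j}\,t_{ij},
\]
defined on the $(n-1)$-dimensional space of pairs
$(w',w'')\in\K^A\oplus\K^B$ with $w'_k=w''_k=0$. Since $z_j''\neq0$,
the right-hand side is regular at $\varepsilon=0$. Its value there is
$g_{z'}(w')*g_{z''}(w'')$, which is injective in $(w',w'')$. So
$G(z(\varepsilon))$ tends to $G(z')*G(z'')$ as $\varepsilon\to0$.
\end{proof}

Let $Q$ be the set of ordered quadruples of distinct elements of
$\{1,\dots,n+1\}$. For $q\in Q$, write $\lambda_q(z)$ for the
cross-ratio \eqref{e-cr} of $z_{q_1},\dots,z_{q_4}$, where
$z_{n+1}=\infty$. The cross-ratio of four points of $\PP^1$ is a
regular map to $\PP^1$ as long as no three of them coincide.

\begin{lem}\label{l-cross}
For each $q\in Q$ there is a morphism $f_q\colon Z_n\to\PP^1$ with
$f_q(G(z))=\lambda_q(z)$. If $q=(i,j,k,n+1)$, then
\begin{equation}\label{e-triple}
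f_q(V)=(u_i:u_j),\qquad\text{where }
h_k(V_{\{i,j,k\}})=u_it_{ik}+u_jt_{jk}.
\end{equation}
\end{lem}

\begin{proof}
Let $S$ be the set of entries of $q$ other than $n+1$, and let
$k\in S$. By Lemma \ref{l-ham} the projections
$V\to V_S\to V_{S\sm\{k\}}$ have constant rank on $Z_n$. So the line
spanned by $h_k(V_S)=\sum_{i\in S\sm\{k\}}u_it_{ik}$ depends regularly
on $V$. Put $u_k=\infty$ and $u_{n+1}=0$. Let $U_k\subset Z_n$ be the
open set where the three finite points among $u_{q_1},\dots,u_{q_4}$
are not all equal. The cross-ratio $\lambda_q(u)$ does not depend on
the scaling of $h_k(V_S)$, so it defines a morphism $U_k\to\PP^1$.

For $V=G(z)$, formula \eqref{e-gaudin} shows that we may take the four
points $u_{q_m}$ to be the images of the $z_{q_m}$ under
$x\mapsto1/(x-z_k)$. Hence $G(z)\in U_k$ and
$\lambda_q(u)=\lambda_q(z)$. By Lemma \ref{l-dense}, the morphisms for
different $k$ agree on the overlaps of their domains.

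It remains to see that the $U_k$ cover $Z_n$. If $n+1$ occurs in $q$,
then $U_k=Z_n$, because $u_{n+1}=0$ and $h_k(V_S)\neq0$. In
particular, for $q=(i,j,k,n+1)$ we get the cross-ratio of
$u_i,u_j,\infty,0$, which is \eqref{e-triple}. Otherwise
$S=\{i,j,k,l\}$. If $V$ lay outside $U_k\cup U_l$, then $V_S$ would
contain both $t_{ik}+t_{jk}+t_{lk}$ and $t_{il}+t_{jl}+t_{kl}$. By
\eqref{e-key}, any $a$ commuting with the first of these has
$a_{ik}=a_{lk}$, and the second does not have this property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The first claim is contained in Lemma \ref{l-ham}. For $n=2$ both
varieties are points, so let $n\geq3$. By Theorem \ref{t-moduli},
$\bar M_{0,n+1}$ is nonsingular and may be identified with the closure
of $M_{0,n+1}$ in $(\PP^1)^Q$. The morphism
$f=(f_q)\colon Z_n\to(\PP^1)^Q$ maps the dense set of all $G(z)$ onto
$M_{0,n+1}$. Since $Z_n$ is projective, $f(Z_n)=\bar M_{0,n+1}$.

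We now construct the inverse. For $p\in\bar M_{0,n+1}$, let
$(x_{ijk}:y_{ijk})$ be its component with index $(i,j,k,n+1)$, and let
$L(p)\subset\ft_n^1$ be the space of solutions of
\[
x_{ijk}(a_{jk}-a_{ij})=y_{ijk}(a_{ik}-a_{ij}),\qquad
1\leq i<j<k\leq n.
\]
Let $p=f(V)$ and $T=\{i,j,k\}$. By \eqref{e-key} and \eqref{e-triple},
the equation labelled by $T$ holds on the plane $V_T$. As it is a
nontrivial equation on the three-dimensional space $\ft^1_T$, it
defines this plane. Therefore
\[
L(f(V))=\{a\in\ft^1_n\,|\,a_T\in V_T
\text{ for all three-element sets $T$}\}.
\]
This space contains $V$ and is abelian by Lemma \ref{l-comm}, so it
equals $V$ by maximality. Since $f$ is onto, the linear system has
constant rank on $\bar M_{0,n+1}$, and $L$ is a morphism
$\bar M_{0,n+1}\to Z_n$. We have shown that $L\circ f=\mathrm{id}$,
and $f\circ L=\mathrm{id}$ follows because $f$ is onto.
\end{proof}

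\begin{rem}
The proof also gives the two extensions noted in \cite{AFV}. First,
the bracket enters only through Lemma \ref{l-comm}. So $\ft_n$ may be
replaced by any quotient in which the $t_{ij}$, $i<j$, are linearly
independent, and so are the $[t_{ij},t_{ik}]$, $i<j<k$.

Second, $\K$ may be replaced by any field $K$. If $K$ is algebraically
closed nothing changes, since the limit in Lemma \ref{l-dense} is the
value at $0$ of a regular map on an open subset of the affine line.
The variety $Z_n$ and the map $f$ are defined over the prime field,
which is perfect. Hence $f$ is an isomorphism over the prime field,
and so over every $K$. The bound $\dim V\leq n-1$ holds over every
$K$, and it is attained by the Jucys--Murphy subalgebra, spanned by
$c_{\{1,\dots,k\}}$ for $2\leq k\leq n$.
\end{rem}

\appendix

\section{Stable curves and cross-ratios}
The cross-ratio of four points $p_1,\dots,p_4\in\PP^1$ is
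\begin{equation}\label{e-cr}
\bigl((p_1-p_4)(p_2-p_3):(p_1-p_3)(p_2-p_4)\bigr)\in\PP^1,
\end{equation}
where each difference is read as the determinant of the homogeneous
coordinates of the two points. It is invariant under $\mathit{PGL}_2$.
Its two entries vanish simultaneously only if three of the points
coincide.

Let $M_{0,n+1}$ be the space of $(n+1)$-tuples of distinct points of
$\PP^1$ modulo $\mathit{PGL}_2$. Each class has a representative
$(z_1,\dots,z_n,\infty)$. The moduli space $\bar M_{0,n+1}$ classifies
nodal trees of projective lines with $n+1$ distinct labelled smooth
points, such that every component carries at least three points that
are labelled or nodal. The following statement is all that we use
about it.

\begin{thm}[Knudsen \cite{Knudsen}; Gerritzen, Herrlich, van der Put
\cite{GHP}]\label{t-moduli}
Over any field, $\bar M_{0,n+1}$ is a nonsingular projective variety
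containing $M_{0,n+1}$ as a dense open subset. The map
$(\lambda_q)_{q\in Q}\colon M_{0,n+1}\to(\PP^1)^Q$ given by all the
cross-ratios extends to a closed embedding of $\bar M_{0,n+1}$.
\end{thm}

\end{document}
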